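\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tM}{\widetilde M}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Fully nonlinear Yamabe problem without positive scalar curvature]{The fully nonlinear Yamabe problem on locally conformally flat manifolds without positive scalar curvature}
\author{Claude}
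\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and compactness for uniformly elliptic fully nonlinear Yamabe equations on closed locally conformally flat manifolds, with no assumption on the sign of the scalar curvature, under an algebraic condition on the cone. Without this condition, compactness can fail even for convex equations.
\end{abstract}
\maketitle

\section{Introduction}
The fully nonlinear Yamabe problem asks for a conformal metric on which a given symmetric function of the eigenvalues of the Schouten tensor is a positive constant. On closed locally conformally flat manifolds, existence and compactness were proved by Schoen \cite{Sch84,Sch91} for the scalar curvature, and by Li and Li \cite{LL03,LL05} for concave functions on convex cones. For the $\sigma_k$-curvature, whose study began with Viaclovsky \cite{Via}, existence was also obtained by Guan and Wang \cite{GW}. See \cite{LN,DLW,Weyl,Noncpt} for results on manifolds which are not locally conformally flat. In these works, a metric whose Schouten tensor lies in the relevant cone has positive scalar curvature.

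Chu, Li and Li \cite{CLL} began the study of larger cones, for which this is no longer true. Their existence and compactness theorem still assumes that the background metric has positive scalar curvature. The purpose of this paper is to remove that assumption.

Throughout, $(M^n,g)$ is a closed, connected, smooth Riemannian manifold, $n\geq 3$, with Schouten tensor
\[
A_g=\frac{1}{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}\,g\Big).
\]
We write $\lambda(A_g)=(\lambda_1,\dots,\lambda_n)$ for its eigenvalues with respect to $g$. Entries are always ordered so that $\lambda_1\geq\dots\geq\lambda_n$. For $g_v:=e^{2v}g$,
\begin{equation}\label{change}
A_{g_v}=A_g-\nabla^2v+dv\otimes dv-\tfrac12|\nabla v|^2g .
\end{equation}
Let $f:\R^n\to\R$ satisfy, for some $\delta>0$,
\begin{equation}\label{f}
\begin{cases}
f \text{ is Lipschitz, symmetric and homogeneous of degree } 1,\\
\delta\leq \p_{\lambda_i}f\leq\delta^{-1}\ \text{ a.e., for all } i .
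\end{cases}
\end{equation}
With $\Gamma_n:=(0,\infty)^n$, the set $\Gamma:=\{f>0\}$ satisfies
\begin{equation}\label{cone}
\Gamma\subsetneq\R^n \text{ is a non-empty open symmetric cone, and } \Gamma+\Gamma_n\subset\Gamma .
\end{equation}
We call $g$ \emph{admissible} if $\lambda(A_g)\in\Gamma$ on $M$, and we consider the equation
\begin{equation}\label{eq}
f(\lambda(A_{g_v}))=1\quad\text{on } M .
\end{equation}

\begin{theoremA}[{\cite[\S 1.3]{CLL}}]
Let $(M,g)$ be locally conformally flat with positive scalar curvature, and let $f$ be convex and satisfy \eqref{f}.\footnote{In \cite{CLL}, $f$ is defined only on $\overline\Gamma$, is locally convex in $\Gamma$, and $\R^n\setminus\Gamma$ is convex. Such a function becomes convex when extended by zero. The supremum of its tangent linear functions at points of $\Gamma$ is then a convex extension satisfying \eqref{f}.} Then \eqref{eq} has a solution in $C^{2,\alpha}(M)$. If $(M,g)$ is not conformally equivalent to the round sphere, the set of $C^2$ solutions is bounded in $C^{2,\alpha}(M)$.
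\end{theoremA}

Admissibility is necessary for solvability, up to a conformal change, and it is the hypothesis of \cite[Question 1.1]{CLL}. For convex $f$ it is weaker than positivity of the scalar curvature. A subcritical approximation is proposed in \cite[\S 1.3]{CLL} as a way to work under this weaker hypothesis, and the following is left open.

\begin{question}\label{Q}
Does Theorem A hold if $g$ is only assumed to be admissible?
\end{question}

The answer depends on the cone. It is yes for a large class of cones, and no in general.

\subsection{Main results}
For $\lambda$ with nonzero entries, let $\lambda^{-1}$ be the vector of their reciprocals. Our condition on the cone is
\begin{equation}\label{D}
\text{there is no $\lambda$ with $\lambda_1>0>\lambda_2$ such that both $\lambda\in\Gamma$ and $\lambda^{-1}\in\Gamma$.}
\end{equation}

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\geq3$, be closed and locally conformally flat, and let $(f,\Gamma)$ satisfy \eqref{f} and \eqref{D}. Assume that $\lambda(A_g)\in\Gamma$ on $M$. Then there is $\alpha=\alpha(n,\delta)\in(0,1)$ such that:
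\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq} has a viscosity solution $v\in C^{1,\alpha}(M)$.
\item If $(M,g)$ is not conformally equivalent to the round sphere, every $C^2$ solution satisfies $\|v\|_{C^{1,\alpha}(M)}\leq C$, where $C$ depends only on $(M,g)$ and $f$.
\end{enumerate}
If $f$ is convex or concave, both statements hold with $C^{2,\alpha}$ in place of $C^{1,\alpha}$.
\end{theorem}

Condition \eqref{D} holds if every $\lambda\in\Gamma$ with $\lambda_1>0>\lambda_2$ satisfies $\lambda_1^{n-1}>|\lambda_2\cdots\lambda_n|$, because passing to $\lambda^{-1}$ reverses this inequality. It fails if $\Gamma$ contains $\lambda^*:=(1,-1,\dots,-1)$. By the arithmetic--geometric mean inequality, the cone
\[
K_\mu:=\Big\{\lambda_1+\frac{\mu}{n-1}(\lambda_2+\dots+\lambda_n)>0\Big\},\qquad \mu>0,
\]
therefore satisfies \eqref{D} if and only if $\mu\geq1$. The cone of positive scalar curvature is $K_{n-1}$. The next theorem shows that the threshold $\mu=1$ is sharp, and that the answer to Question \ref{Q} is negative in general.

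\begin{theorem}\label{noncompact}
Let $n\geq3$, let $(N^{n-1},h)$ be a closed hyperbolic manifold, and let $\mu<1$ be sufficiently close to $1$. Set
\[
M=N\times\big(\R/\tfrac{2\pi}{1-\mu}\mathbb Z\big),\qquad g=h+d\theta^2 .
\]
Then $g$ is locally conformally flat and $\lambda(A_g)\in K_\mu$. There is a function $f$ satisfying \eqref{f} with $\Gamma=K_\mu$, convex if $n\geq4$, such that \eqref{eq} has $C^2$ solutions $v_\kappa$, $\kappa>1$, with $\max_M v_\kappa\geq\log\kappa$.
\end{theorem}

The main step in the proof of Theorem \ref{main} is that, under \eqref{D}, the developing map of an admissible metric is injective (Proposition \ref{inj}). For positive scalar curvature this is a theorem of Schoen and Yau \cite{SY}, whose proof uses the Green's function of the conformal Laplacian and, in low dimensions, the positive mass theorem. Neither is available here. We use instead a mountain pass argument for a function of two points of the universal cover. Once the developing map is injective, no condition on the cone is needed (Proposition \ref{klein}). In particular, the two propositions also give Theorem A.

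\begin{remark}\label{lstar}
The Liouville theorem of \cite{CLL} holds under the optimal condition $\lambda^*\notin\overline\Gamma$. This condition does not imply injectivity of the developing map. In every dimension $n\geq3$ there is a closed locally conformally flat manifold with non-injective developing map which is admissible for $f=\lambda_1+\lambda_2+\ep\sum_i\lambda_i$, with $\ep>0$ small. See \S\ref{sec-example}.
\end{remark}

\begin{remark}
Two questions remain open when the developing map is not injective. We do not know whether an admissible metric can fail to be conformal to a solution. We also do not know whether compactness holds for the cones which violate \eqref{D} but do not contain $\lambda^*$.
\end{remark}

Several ideas below come from earlier work. Reflection across round spheres in the universal cover is due to Schoen \cite{Sch91}, and was applied to fully nonlinear equations in \cite{LL03,LL05}. The map $\lambda\mapsto\lambda^{-1}$ occurs in the duality of conformally flat metrics studied in \cite{EGM,LUY}. Deducing injectivity from the connectedness of the preimage of the diagonal goes back to Fulton and Hansen \cite{FH}. That a mountain pass point has Morse index at most one is classical; see \cite{Hof}, and \cite{FG} for a version without compactness.

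\subsection{Examples}
The first two operators are considered in, or belong to the class of, \cite{CLL}.

\begin{example}
The eigenvalues of the Ricci tensor are $(n-2)\lambda_i+\sum_j\lambda_j$, and the largest one is positive exactly on $K_1$. Hence, on a closed locally conformally flat manifold and for $1\leq i\leq j\leq n$,
\[
(\lambda_i+\dots+\lambda_j)(Ric_g)>0\ \Longrightarrow\ (\lambda_i+\dots+\lambda_j)(Ric_{g_v})=1\ \text{ for some } v\in C^{1,\alpha}.
\]
The solution is $C^{2,\alpha}$ if $i=1$ or $j=n$. The case $i=j=1$ is included, although the Liouville theorem fails for it \cite{CLL}. The hypothesis does not force a conformal metric of positive scalar curvature. For instance, the product of a closed hyperbolic $m$-manifold with $\mathbb S^k$, $m>k\geq2$, has $\lambda_1(Ric)>0$ and $R<0$, and so does every nearby locally conformally flat metric.
\end{example}

\begin{example}
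For Pucci's operator $f=L\sum_i\lambda_i^+-\sum_i\lambda_i^-$ with $L\geq1$, condition \eqref{D} holds if and only if $L\leq n-1$.
\end{example}

\begin{example}
Let $f=\lambda_1+\dots+\lambda_k+\ep\sum_i\lambda_i$, with $\ep>0$ and $n/2+1\leq k\leq n$. If $\lambda_1>0>\lambda_2$, then $f(\lambda)>0$ implies $|\lambda_k|<\lambda_1$, while $f(\lambda^{-1})>0$ implies $|\lambda_{n+2-k}|>\lambda_1$. Since $n+2-k\leq k$, condition \eqref{D} holds. For $k<n$ and small $\ep$, this cone is not contained in $K_1$.
\end{example}

\subsection{Notations}
We write $F[w]:=f(\lambda(A_{g_w}))$. A continuous function $w$ is a (viscosity) subsolution of $F[w]=\phi$ if $F[\varphi](x)\leq\phi(x)$ whenever a $C^2$ function $\varphi$ touches $w$ from above at $x$. Supersolutions are defined by touching from below and reversing the inequality.

For locally conformally flat $(M,g)$, we denote by $\tM$ the universal cover and by $\Phi:\tM\to\Sn$ the developing map. It is a conformal local diffeomorphism, and it intertwines deck transformations with M\"obius transformations. Functions and metrics on $M$ are identified with their lifts. The round metric is $g_S$, and $|a-b|$ is the chordal distance on $\Sn\subset\R^{n+1}$.

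\subsection{Organization of the paper}
Theorem \ref{main} is proved in \S\ref{sec-main} and Theorem \ref{noncompact} in \S\ref{sec-noncompact}. The example of Remark \ref{lstar} is constructed in \S\ref{sec-example}.

\section{Proof of Theorem \ref{main}}\label{sec-main}
Theorem \ref{main} follows at once from the next two propositions.

\begin{proposition}\label{inj}
Let $\Gamma$ satisfy \eqref{cone} and \eqref{D}, and let $(M^n,g)$, $n\geq3$, be closed and locally conformally flat with $\lambda(A_g)\in\Gamma$. Then $\Phi$ is injective.
\end{proposition}

\begin{proposition}\label{klein}
Let $f$ satisfy \eqref{f}, and let $(M^n,g)$, $n\geq3$, be closed and locally conformally flat with $\lambda(A_g)\in\Gamma$. If $\Phi$ is injective, then all the conclusions of Theorem \ref{main} hold.
\end{proposition}

Note that \eqref{cone} implies $\Gamma+\overline{\Gamma_n}\subset\Gamma$ and $\Gamma\cap(-\overline{\Gamma_n})=\emptyset$.

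\subsection{Injectivity of the developing map}
Condition \eqref{D} is used only in the following lemma.

\begin{lemma}\label{algebra}
Let $\Gamma$ satisfy \eqref{cone} and \eqref{D}. Let $A,B$ be symmetric $n\times n$ matrices with $\lambda(A),\lambda(B)\in\Gamma$, let $O$ be orthogonal, and let $b>0$. Then
\[
Q=\begin{pmatrix}A&bO\\ bO^T&B\end{pmatrix}
\]
has at least two positive eigenvalues.
\end{lemma}

\begin{proof}
Replacing $A$ by $A-\ep I$ only decreases $Q$. Since $\Gamma$ is open, we may thus assume that $A$ is invertible. It has a positive eigenvalue, and we are done if it has two. So let $\lambda_1(A)>0>\lambda_2(A)$.

The matrix $Q$ is congruent to $A\oplus(B-b^2O^TA^{-1}O)$. If the second block had no positive eigenvalue, then $b^2O^TA^{-1}O\geq B$, and hence $\lambda(A^{-1})\in\Gamma$. This contradicts \eqref{D}.
\end{proof}

Write $g=e^{2\omega}\Phi^*g_S$ on $\tM$, and define
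\[
D(x,y):=e^{\omega(x)+\omega(y)}|\Phi(x)-\Phi(y)|^2,\qquad (x,y)\in\tM\times\tM .
\]
This function is smooth and nonnegative, and it vanishes exactly where $\Phi(x)=\Phi(y)$. A M\"obius transformation $\varphi$ satisfies
\begin{equation}\label{mobius}
|\varphi(a)-\varphi(b)|^2=|\varphi'(a)|\,|\varphi'(b)|\,|a-b|^2 ,
\end{equation}
and so does stereographic projection. Hence $D(\gamma x,\gamma y)=D(x,y)$ for every deck transformation $\gamma$. We give $\tM\times\tM$ the product metric.

\begin{lemma}\label{hessian}
At a point $(x,y)$ with $D>0$, we have in orthonormal frames
\[
\nabla^2D\leq-DQ+\frac{2|\nabla D|^2}{D}\,I ,
\]
where $Q$ is the matrix of Lemma \ref{algebra} with $A=A_g(x)$, $B=A_g(y)$, $b=2/D$ and some orthogonal $O$.
\end{lemma}

\begin{proof}
Compose $\Phi$ with one stereographic projection to get coordinates near both points. Let $g=e^{2u_1}|dx|^2$ near $x$ and $g=e^{2u_2}|dy|^2$ near $y$. By \eqref{mobius},
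\[
\psi:=\log D=u_1(x)+u_2(y)+2\log|x-y| .
\]
For fixed $y$, the metric $e^{-2\psi}g$ is a constant multiple of $|x-y|^{-4}|dx|^2$, which is flat. By \eqref{change},
\[
\nabla_x^2\psi=-A_g(x)-d_x\psi\otimes d_x\psi+\tfrac12|\nabla_x\psi|^2g .
\]
The same holds in the variable $y$. With $e=(x-y)/|x-y|$, the mixed derivatives are
\[
\p_{x_i}\p_{y_j}\psi=-\frac{2}{|x-y|^2}(\delta_{ij}-2e_ie_j).
\]
In $g$-orthonormal frames this is $-2/D$ times an orthogonal matrix. Thus $\nabla^2\psi\leq-Q+\frac12|\nabla\psi|^2I$, and the lemma follows from $\nabla^2D=D(\nabla^2\psi+d\psi\otimes d\psi)$.
\end{proof}

The next lemma says that components of a sublevel set cannot merge at a critical point of index at least two.

\begin{lemma}\label{merge}
Let $H$ be a smooth function on a manifold. Suppose that at each critical point in $\{H=0\}$, the Hessian of $H$ is negative definite on some $2$-plane. If $W$ is a component of $U=\{H<0\}$, then $\overline W$ and $\overline{U\setminus W}$ are disjoint, and their union is $\{H\leq0\}$.
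\end{lemma}

\begin{proof}
It suffices to show that each $z\in\{H=0\}$ lies in $\overline U$ and has a neighborhood whose intersection with $U$ is connected. This is clear at a regular point.

At a critical point, choose coordinates $(s,w)$ centered at $z$, with $s\in\R^2$, in which $H$ is strictly concave in $s$ on $\{|s|\leq r,\ |w|\leq r\}$. Then $H(s,0)<0$ for $0<|s|\leq r$, so $z\in\overline U$. Choose $r'\in(0,r]$ such that $H<0$ on the connected set $C=\{|s|=r,\ |w|\leq r'\}$. By concavity, from each point of $\{|s|<r,\ |w|\leq r'\}$ there is a segment to $C$, with $w$ constant, along which $H$ does not increase. So $U\cap\{|s|\leq r,\ |w|\leq r'\}$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inj}]
Suppose that $\Phi(p)=\Phi(q)$ with $p\neq q$. Set $z_0=(p,p)$ and $z_1=(p,q)$, so that $D(z_0)=D(z_1)=0$.

\textbf{Step 1:} There is $a>0$ such that $z_0$ and $z_1$ lie in different components of $\{D<a\}$.

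Since $M$ is compact, there is $r>0$ such that $\Phi$ is injective on every closed geodesic ball of radius $r$. In particular, $\operatorname{dist}(p,q)>r$. The set $\{\operatorname{dist}(x,y)=r\}$ separates $z_0$ from $z_1$. It is compact modulo the diagonal action of the deck group, and $D$ is invariant and positive on it. Take $a$ to be the minimum of $D$ on this set.

\textbf{Step 2:} We construct a family of functions to which Lemma \ref{merge} applies.

Fix a path from $z_0$ to $z_1$, and fix $T>0$ with $D<a+T$ on it. At points where $a\leq D\leq a+T$, the data $(A,B,b,O)$ of Lemma \ref{hessian} range over a compact set on which Lemma \ref{algebra} applies. So there is $c>0$ such that, at each of these points, $DQ\geq cI$ on some $2$-plane. Choose $\ep>0$ with $T\ep+2T^2\ep^2/a<c$.

Since $\tM\times\tM$ covers a closed manifold, it has a smooth proper nonnegative function with bounded first and second derivatives. (Smooth a distance function with a partition of unity which is invariant under the covering group.) Composing this function with a slowly varying cutoff, we get a smooth, compactly supported $\beta$ with
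\[
0\leq\beta\leq1,\qquad \beta=1\ \text{on the path},\qquad |\nabla\beta|+|\nabla^2\beta|\leq\ep .
\]
For $0\leq t\leq T$, let $H_t:=D-a-t\beta$ and $U_t:=\{H_t<0\}$. At a critical point of $H_t$ in $\{H_t=0\}$ we have $a\leq D\leq a+T$ and $|\nabla D|\leq T\ep$. By Lemma \ref{hessian}, on some $2$-plane,
\[
\nabla^2H_t\leq\big(-c+2T^2\ep^2/a+T\ep\big)I<0 .
\]
Thus Lemma \ref{merge} applies to every $H_t$.

\textbf{Step 3:} We reach a contradiction.

Let $J$ be the set of $t\in[0,T]$ such that $z_0$ and $z_1$ can be joined by a path in $U_t$. It is relatively open, it contains $T$, and it does not contain $0$. Hence $t_*:=\inf J$ is not in $J$, and $t_*<T$.

By Lemma \ref{merge}, $\{H_{t_*}\leq0\}$ is covered by two disjoint open sets $V_0\ni z_0$ and $V_1\ni z_1$. On the compact set $\operatorname{supp}\beta\setminus(V_0\cup V_1)$ we have $H_{t_*}\geq m$ for some $m>0$. Off $\operatorname{supp}\beta$, the function $H_t$ does not depend on $t$. Therefore $U_t\subset V_0\cup V_1$, and so $t\notin J$, for all $t<t_*+m$. This contradicts the definition of $t_*$.
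\end{proof}

\subsection{The reflection property}
From now on $\Phi$ is injective. We identify $\tM$ with the domain $\Omega=\Phi(\tM)$, on which the deck group acts freely by M\"obius transformations, and we set $\Lambda:=\Sn\setminus\Omega$.

By a \emph{ball} we mean an open round ball $B\subset\Sn$ with $\overline B\subset\Omega$. Let $\iota_B$ be the inversion in $\p B$. For a function $w$ on $\Omega$, define $w^B$ on $\Omega\setminus B$ by
\[
g_{w^B}=\iota_B^*\,g_w .
\]
Thus $w^B$ is the sum of $w\circ\iota_B$ and a smooth function independent of $w$, and $w^B=w$ on $\p B$. We say that $w$ has the \emph{reflection property} if $w^B\leq w$ on $\Omega\setminus B$ for every ball $B$. Let $\cK$ be the set of functions in $C^0(M)$ with this property. It is closed, convex, and invariant under adding constants.

\begin{lemma}\label{K}
Suppose that $\Lambda$ has at least two points.
\begin{enumerate}[label=(\alph*)]
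\item The set $\cK$ is not empty.
\item We have $g/g_S\to\infty$ at $\p\Omega$. Hence $w^B\to-\infty$ at $\p\Omega$ for every continuous $w$.
\item Every $w:\Omega\to\R$ with the reflection property is locally Lipschitz. The Lipschitz constants of the elements of $\cK$ are bounded in terms of $(M,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the metric of Ferrand \cite{Fer},
\[
\hat g=\rho^2g_S,\qquad \rho(x):=\max_{a,b\in\Lambda}\frac{|a-b|}{|x-a|\,|x-b|}.
\]
By \eqref{mobius}, $\hat g$ is invariant under the deck group, so $\hat g=g_{\hat v}$ for some $\hat v\in C^0(M)$. By \eqref{mobius} again, $\hat g$ is given by the same formula, relative to $|dx|^2$, in stereographic coordinates. Choose these so that a given ball $B$ is a half-space. Then $\iota_B$ is a Euclidean reflection, and $|\iota_Bx-a|\geq|x-a|$ for $x\notin B$ and $a\in\Lambda$. Hence $\hat v\in\cK$, which proves (a).

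Part (b) holds because $\hat v$ is bounded and $\rho(x)\geq\operatorname{diam}\Lambda/(4\operatorname{dist}(x,\Lambda))$.

For (c), take stereographic coordinates centered at a given point, scaled so that $\{|x|\leq3\}\subset\Omega$, and write $g_w=e^{2u}|dx|^2$. Let $x\neq y$ have norm less than $1/2$. The inversion with center $x-(y-x)/|y-x|$ and radius $(1+|x-y|)^{1/2}$ sends $y$ to $x$, and its ball lies in $\{|x|<3\}$. The reflection property at $y$ reads
\[
u(x)-\log(1+|x-y|)\leq u(y).
\]
So $u$ is $1$-Lipschitz on $\{|x|<1/2\}$. Finitely many such sets cover $M$.
\end{proof}

In stereographic coordinates with $g_w=e^{2u}|dx|^2$, we have $e^{2u}F[w]=F_0(\nabla u,\nabla^2u)$, where
\[
F_0(p,X):=f\big(\lambda(-X+p\otimes p-\tfrac12|p|^2I)\big).
\]
By \eqref{f}, $-F_0$ is uniformly elliptic, and $F_0$ is Lipschitz on $\{|p|\leq L\}$ for each $L$. The next lemma is the standard moving spheres argument, as in \cite{Sch91,LL03}. We include it because $f$ is only Lipschitz.

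\begin{lemma}\label{spheres}
Let $v$ be a $C^2$ solution of \eqref{eq}. If $\Lambda$ has at least two points, then $v\in\cK$. If $\Lambda=\emptyset$, then $g_v$ has constant positive sectional curvature.
\end{lemma}

\begin{proof}
In the first case, given a ball $B$, choose stereographic coordinates with $\infty\in\Lambda$ and $B=\{|y|<1\}$, and let $r\in(0,1]$. In the second case choose any stereographic coordinates, and let $r\in(0,\infty)$. Write $g_v=e^{2u}|dy|^2$ and $B_r=\{|y|<r\}$. On $\Omega\setminus B_r$, set
\[
\zeta_r:=v-v^{B_r}=u(y)-u\big(r^2y/|y|^2\big)-2\log(r/|y|).
\]

For some $r_0>0$, the function $u+\log|y|$ increases along rays in $B_{r_0}$. This gives $\zeta_r\geq0$ for $r\leq|y|\leq r_0$. Since $g_v/g_S$ has a positive lower bound, $u+2\log|y|$ is bounded below for $|y|\geq r_0$. Hence $\zeta_r\geq0$ everywhere when $r$ is small.

Suppose that $\zeta_r\geq0$ and $\zeta_r\not\equiv0$. Both $v$ and $v^{B_r}$ solve $F=1$. Subtracting the equations, we find locally
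\[
a^{ij}\p_{ij}\zeta_r\leq C(|\nabla\zeta_r|+\zeta_r),\qquad \delta I\leq(a^{ij})\leq\delta^{-1}I .
\]
The set $\Omega\setminus\overline{B_r}$ is connected. By the strong maximum principle and the Hopf lemma, $\zeta_r>0$ there, and the radial derivative of $\zeta_r$ is positive on $\p B_r$. In the first case we also have $\zeta_{r'}\to\infty$ at $\p\Omega$, uniformly for $r'$ near $r$, by Lemma \ref{K}(b). By continuity, $\zeta_{r'}\geq0$ for all $r'$ near $r$.

In the first case $\zeta_r$ never vanishes identically. So $\zeta_1\geq0$, and $v\in\cK$.

In the second case $\zeta_r(\infty)=\text{const}-2\log r$ is negative for large $r$. So $\zeta_r\equiv0$ for some $r$, and this holds for every choice of the origin. By \cite[Lemma 11.1]{LZ}, a positive $C^1$ metric $e^{2u}|dy|^2$ which is invariant under an inversion centered at each point of $\R^n$ has $e^u=a/(d+|y-\bar y|^2)$ with $a,d>0$. Such a metric is round.
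\end{proof}

\subsection{Existence and compactness}
We obtain a solution as a fixed point of a map from $\cK$ to itself.

\begin{proof}[Proof of Proposition \ref{klein}]
\textbf{Step 1:} The case where $\Lambda$ has at most one point.

Suppose that $\Lambda=\{\infty\}$. The deck group acts freely on $\R^n$ by similarities, hence by isometries. So $g=e^{2u}|dx|^2$ with $u$ a function on $M$. At a minimum of $u$ we have $A_g\leq0$, which contradicts admissibility.

Suppose that $\Lambda=\emptyset$. The round metrics of a given curvature in the conformal class of $g_S$ are parametrized equivariantly by the points of $\Hy^{n+1}$. The deck group is finite, so it fixes a point of $\Hy^{n+1}$. Hence $g$ is conformal to a round metric, and a multiple of this metric solves \eqref{eq}. By Lemma \ref{spheres}, every $C^2$ solution is round, with curvature determined by $f$. Two distinct solutions would give two fixed points in $\Hy^{n+1}$, hence a fixed geodesic, hence a fixed point in $\Sn$. So the solution is unique unless the deck group is trivial, in which case $M$ is the sphere.

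In the remaining steps, $\Lambda$ has at least two points.

\textbf{Step 2:} For each $v\in\cK$ there is a viscosity solution $\cS v\in\cK$ of
\begin{equation}\label{aux}
F[w]=e^{3(v-w)} .
\end{equation}

For a constant $c$ we have $F[c]=e^{-2c}f(\lambda(A_g))$. By admissibility, there are constants $c_-<c_+$ with
\[
e^{3v-c_+}<f(\lambda(A_g))<e^{3v-c_-}\quad\text{on } M .
\]
Then $c_-$ is a subsolution of \eqref{aux}. Testing with constants also shows that
\begin{equation}\label{nomax}
\text{a subsolution of \eqref{aux} has no local maximum with value $\geq c_+$.}
\end{equation}
Let $\cF$ be the set of continuous subsolutions $w\leq c_+$ of \eqref{aux} on $\Omega$. We do not require them to be invariant under the deck group. The function $W:=\sup\cF$ is invariant, and $c_-\leq W\leq c_+$.

We claim that $W$ has the reflection property. Let $w\in\cF$ and let $B$ be a ball. Since $\iota_B$ is an isometry from $g_{w^B}$ to $g_w$, and $(v-w)\circ\iota_B=v^B-w^B$, we have in the viscosity sense
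\[
F[w^B]\leq e^{3(v^B-w^B)}\leq e^{3(v-w^B)}\quad\text{in }\Omega\setminus\overline B .
\]
The second inequality uses $v\in\cK$. Moreover, $w^B\leq c_+$ on $\p B$, and $w^B\to-\infty$ at $\p\Omega$. By \eqref{nomax}, $w^B\leq c_+$ everywhere. Define $\hat w=w$ on $\overline B$ and $\hat w=\max\{w,w^B\}$ on $\Omega\setminus\overline B$. This function is continuous and is a subsolution off $\p B$. On $\p B$, a function which touches $\hat w$ from above also touches $w$ from above. So $\hat w\in\cF$, and $w^B\leq W$. Taking the supremum over $w$ proves the claim.

By Lemma \ref{K}(c), $W$ is Lipschitz, so $W\in\cK$. As a continuous supremum of subsolutions, $W$ is a subsolution \cite[Lemma 4.2]{CIL}. By \eqref{nomax}, $W<c_+$. If $W$ were not a supersolution, Perron's bump construction \cite[Lemma 4.4]{CIL} would give an element of $\cF$ which exceeds $W$ somewhere. Thus $\cS v:=W$ solves \eqref{aux}.

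\textbf{Step 3:} We have $\|\cS v_1-\cS v_2\|_{C^0}\leq3\|v_1-v_2\|_{C^0}$.

Let $x_0$ be a maximum point of $\cS v_1-\cS v_2$. In stereographic coordinates near $x_0$, write $g_{v_i}=e^{2V_i}|dx|^2$ and $g_{\cS v_i}=e^{2u_i}|dx|^2$. Then \eqref{aux} becomes
\[
F_0(\nabla u_i,\nabla^2u_i)=e^{3V_i-u_i}.
\]
On a small closed neighborhood of $(x_0,x_0)$, maximize
\[
u_1(x)-u_2(y)-\frac{|x-y|^2}{2\ep}-|x-x_0|^4 .
\]
As $\ep\to0$, the maximum points $(x_\ep,y_\ep)$ tend to $(x_0,x_0)$. The vector $p=(x_\ep-y_\ep)/\ep$ stays bounded, because $u_2$ is Lipschitz. By \cite[Theorem 3.2]{CIL}, there are matrices $X\leq Y$ such that $(p+o(1),X+o(1))$ is a limiting superjet of $u_1$ at $x_\ep$, and $(p,Y)$ is a limiting subjet of $u_2$ at $y_\ep$. Therefore
\[
e^{(3V_2-u_2)(y_\ep)}\leq F_0(p,Y)\leq F_0(p,X)\leq e^{(3V_1-u_1)(x_\ep)}+o(1).
\]
In the limit, $(\cS v_1-\cS v_2)(x_0)\leq3(v_1-v_2)(x_0)$. Exchanging the indices completes Step 3.

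\textbf{Step 4:} Equation \eqref{eq} has a solution in $\cK$.

By Lemma \ref{K}, the elements of $\cK$ with mean value zero form a non-empty compact convex subset of $C^0(M)$. By Steps 2 and 3, the map which sends $v$ to $\cS v$ minus its mean value is a continuous map of this set to itself. Schauder's theorem gives $v\in\cK$ and $c\in\R$ with $\cS v=v+c$. Then $F[v+c]=e^{-3c}$, and so $v-c/2$ solves \eqref{eq}.

\textbf{Step 5:} Estimates for solutions in $\cK$.

By Lemma \ref{spheres}, this class contains all $C^2$ solutions. Let $v\in\cK$ solve \eqref{eq}. Testing with constants at a maximum and at a minimum of $v$ gives
\[
e^{2\max v}\geq\min_Mf(\lambda(A_g))>0,\qquad e^{2\min v}\leq\max_Mf(\lambda(A_g)).
\]
Together with Lemma \ref{K}(c), this bounds $v$ in $C^{0,1}(M)$.

Locally the equation is $F_0(\nabla u,\nabla^2u)=e^{2u}$. Since $\nabla u$ is bounded, we may modify $F_0$ for large $|p|$ so that it is globally Lipschitz. Viscosity solutions of uniformly elliptic equations of this form, with bounded right hand side, satisfy interior $C^{1,\alpha}$ estimates \cite{Swi}. So $v$ is bounded in $C^{1,\alpha}(M)$.

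It follows that $u$ is a viscosity solution of $f(\lambda(E(x)-\nabla^2u))=e^{2u}$, with $E$ bounded in $C^\alpha$. If $f$ is convex or concave, so is $X\mapsto f(\lambda(X))$ \cite{Dav}. The Evans--Krylov theorem and Caffarelli's Schauder estimate \cite[Theorems 6.6 and 8.1]{CC} then bound $v$ in $C^{2,\alpha}(M)$, after decreasing $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{noncompact}}\label{sec-noncompact}
The solutions will depend only on $\theta$. We choose $f$ so that the resulting ordinary differential equation has an unbounded family of periodic solutions with a common period. For this we use the classical fact that the period of an oscillation depends only on the width of the potential well \cite[\S 12]{LaLi}.

\begin{lemma}\label{well}
For every sufficiently small $a>0$, there are $z_0<0$ and $G\in C^3([z_0,\infty))$ with the following properties.
\begin{enumerate}[label=(\alph*)]
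\item We have $G(z_0)=0$, $G(0)=1$ and $G(\infty)=0$. Also $G'>0$ on $[z_0,0)$ and $G'<0$ on $(0,\infty)$.
\item For $0<s<1$, the two roots of $G=1-s^2$ differ by $\log\frac{1+s}{1-s}$.
\item The function $Z:=2G+aG'$ is positive. The quotient $Z'/Z$ is non-increasing, is at most $2/a$, and equals $-1$ for large $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1:} We construct a function $G_0$ with all these properties except the last.

Let $q(s):=\frac{35}{16}\int_s^1(1-t^2)^3\,dt$ on $[-1,1]$. Then $q(s)+q(-s)=2$, $q''$ has the sign of $s$, and $q$ vanishes to fourth order at $s=1$. By convexity, $q(s)\leq1-s$ on $[0,1]$. Hence $2s+q(s)>0$ on $(-1,1]$. Define $z(s)$ and $G_0$ by
\[
z(0)=0,\qquad z'(s)=\frac{2s+q(s)}{1-s^2},\qquad G_0(z(s))=1-s^2,\qquad -1\leq s<1 .
\]
Near $s=-1$ we have $z'(s)=2/(1-s)+O((1+s)^3)$. So $G_0$ is smooth up to $z_0:=z(-1)$, with
\begin{equation}\label{endpoint}
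G_0'(z_0)=2,\qquad G_0''(z_0)=-3 .
\end{equation}
Property (a) is clear. Property (b) holds because the even part of $2s+q(s)$ is $1$.

We have $-G_0'/G_0=2s/(2s+q)<1$, so $Z_0:=2G_0+aG_0'$ is positive for $a\leq2$. The $s$-derivative of $2s/(2s+q)$ has the sign of $q-sq'$. This function is positive on $[-1,1)$, since it is decreasing and vanishes at $s=1$. Together with \eqref{endpoint}, this gives
\begin{equation}\label{logconcave}
G_0'^2-G_0G_0''>0\quad\text{on }[z_0,\infty).
\end{equation}

Near $s=1$, put $E=1-s^2$. Then $z=-\log E+\gamma(E)$, where $\gamma$ is analytic at $0$ and $\gamma(E)=\gamma(0)-cE^4+O(E^5)$ with $c>0$. Solving for $E$, we get for large $z$ convergent expansions in powers of $e^{-z}$,
\begin{align*}
e^zG_0&=c_0-c_1e^{-4z}+\cdots,\\
e^zZ_0&=(2-a)c_0-(2-5a)c_1e^{-4z}+\cdots,
\end{align*}
with $c_0,c_1>0$. So $(\log Z_0)''<0$ on a half-line $[z_*,\infty)$ which does not depend on small $a$. On $[z_0,z_*]$, the expression $Z_0'^2-Z_0Z_0''$ tends uniformly to four times \eqref{logconcave} as $a\to0$. Thus, for every small $a<2/5$,
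\begin{equation}\label{open}
Z_0>0,\qquad Z_0'^2-Z_0Z_0''>0,\qquad \frac{aZ_0'}{Z_0}(z_0)=2-\frac{3a}2<2 .
\end{equation}
Fix such an $a$. The function $\eta:=1+Z_0'/Z_0$ is positive and decreasing, and $\eta$ and its derivatives are $O(e^{-4z})$.

\textbf{Step 2:} We modify $G_0$ for large $z$.

Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Let $b$ be large. Define $Z$ and $G$ on $[0,\infty)$ by requiring that they equal $Z_0$ and $G_0$ on $[0,b]$, and that
\[
1+Z'/Z=\chi(z-b)\,\eta(z),\qquad 2G+aG'=Z .
\]
Then (c) holds on $[0,\infty)$. The function $H:=e^zG$ satisfies
\[
aH''+(2-a)H'=(e^zZ)' .
\]
For $z\geq b$, the right hand side and its derivative are $O(e^{-4z})$, uniformly in $b$. Also $H'(b)=O(e^{-4b})$ and $(2-a)/a>4$. Therefore $H'$, $H''$ and $H'''$ are $O(e^{-4z})$ for $z\geq b$, uniformly in $b$.

In particular, $H$ stays close to $c_0$ for $z\geq b$, and $G$ decreases to $0$ with $G'<0$. Its inverse has the form $-\log E+\tilde\gamma(E)$, where $\tilde\gamma^{(j)}(E)=O(E^{4-j})$ for $j=1,2,3$. The difference $\Delta:=\tilde\gamma-\gamma$ vanishes for $E\geq G_0(b)$. Hence $\Delta$ extends to a $C^3$ function on $[0,1]$, and $\Delta\to0$ in $C^3([0,1])$ as $b\to\infty$.

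\textbf{Step 3:} We restore (b).

Let $z_-(E)$ be the inverse of $G_0$ on $[z_0,0]$. Define $G$ for $z\leq0$ as the inverse of $z_-+\Delta$, and move $z_0$ accordingly. Both roots of $G=E$ have now been shifted by $\Delta(E)$, so (b) holds.

For large $b$, this changes $z_-$ only within $[0,1/2]$, where $z_-$ is smooth with positive derivative, and the change is small in $C^3$. So (a) and the strict inequalities \eqref{open} persist for $z\leq0$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncompact}]
The metric $g$ is locally conformally flat and $A_g=\frac12(d\theta^2-h)$. Thus $\lambda(A_g)=\frac12\lambda^*\in K_\mu$. Let $a=1-\mu$, and let $G$ and $Z$ be as in Lemma \ref{well}.

\textbf{Step 1:} The function $f$.

For $z\geq z_0$, set
\[
P(z):=\tfrac12e^{2z/a}G,\qquad X(z):=\tfrac12e^{2z/a}(G+aG').
\]
Then $aP'=P+X=\frac12e^{2z/a}Z>0$, and $P$ increases from $0$ to $\infty$. So $X=\Psi(P)$ for a function $\Psi$ on $[0,\infty)$, and
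\[
\Psi(0)>0,\qquad \Psi'(P)=1+aZ'/Z .
\]
By Lemma \ref{well}(c), $\Psi$ is concave, $\mu\leq\Psi'\leq3$, and $\Psi'=\mu$ for large $P$. Hence $\Psi(\tau)-\tau\Psi'(\tau)$ is non-decreasing, at least $\Psi(0)$, and eventually constant. Define
\[
f(\lambda):=\max_{\tau\geq0}\ \frac{\lambda_1+\frac{\Psi'(\tau)}{n-1}(\lambda_2+\dots+\lambda_n)}{\Psi(\tau)-\tau\Psi'(\tau)} .
\]
This function satisfies \eqref{f}. Its positivity set is the union of the cones $K_{\Psi'(\tau)}$, which is $K_\mu$. If $n\geq4$, then $\Psi'\leq n-1$. Each numerator is then a nonnegative combination of $\max_i\lambda_i$ and $\sum_i\lambda_i$, so $f$ is convex.

By concavity, $\Psi(P)-P\Psi'(\tau)\leq\Psi(\tau)-\tau\Psi'(\tau)$, with equality at $\tau=P$. Since $\Psi(P)>-P$, this gives
\begin{equation}\label{level}
f\big(\Psi(P),-P,\dots,-P\big)=1\quad\text{for all }P\geq0 .
\end{equation}

\textbf{Step 2:} The solutions.

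For $\kappa>1$, let $z(\theta)$ solve
\[
\ddot z=\tfrac12a^2\kappa^2G'(z),\qquad z(0)=0,\qquad \dot z(0)=a\sqrt{\kappa^2-1}.
\]
Then $\dot z^2=a^2(\kappa^2G(z)-1)$. By Lemma \ref{well}(a), $z$ is periodic. By Lemma \ref{well}(b) and the substitution $s=\tanh t$, its period is
\[
\frac4a\int_0^{\sqrt{1-\kappa^{-2}}}\frac{ds}{(1-s^2)\sqrt{\kappa^2(1-s^2)-1}}
=\frac4a\int_0^{\operatorname{arccosh}\kappa}\frac{\cosh t\,dt}{\sqrt{\kappa^2-1-\sinh^2t}}=\frac{2\pi}a .
\]
So $v_\kappa:=\log\kappa-z(\theta)/a$ is a $C^2$ function on $M$, and $v_\kappa(0)=\log\kappa$. By \eqref{change}, the eigenvalues of $A_{g_{v_\kappa}}$ are
\[
e^{-2v_\kappa}\big(-\ddot v_\kappa+\tfrac12(1+\dot v_\kappa^2)\big)=X(z)
\qquad\text{and}\qquad
-\tfrac12e^{-2v_\kappa}(1+\dot v_\kappa^2)=-P(z),
\]
the second with multiplicity $n-1$. By \eqref{level}, $v_\kappa$ solves \eqref{eq}.
\end{proof}

\section{Counterexample in Remark \ref{lstar}}\label{sec-example}
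For $\ep>0$, the function $f=\lambda_1+\lambda_2+\ep\sum_i\lambda_i$ is convex and satisfies \eqref{f}. Since $f(\lambda^*)=\ep(2-n)<0$, we have $\lambda^*\notin\overline\Gamma$. A metric on a closed manifold with $\lambda_1+\lambda_2>0$ is admissible for small $\ep$. So Remark \ref{lstar} follows from the next proposition.

\begin{proposition}\label{example}
For every $n\geq3$ there is a closed locally conformally flat $n$-manifold with non-injective developing map on which $(\lambda_1+\lambda_2)(A_g)>0$ everywhere.
\end{proposition}

\begin{proof}
\textbf{Step 1:} A minimal hypersurface.

By the bending construction of Johnson and Millson \cite{JM}, there are a closed hyperbolic manifold $N^{n-1}$ and a smooth path of representations $\rho_t:\pi_1(N)\to\operatorname{Isom}(\Hy^n)$ with the following properties. The representation $\rho_0$ is the standard action, which preserves $\widetilde N=\Hy^{n-1}\subset\Hy^n$ and its unit normal. For small $t\neq0$, $\rho_t$ preserves no hyperplane.

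The inclusion of $\widetilde N$ deforms smoothly to $\rho_t$-equivariant immersions. The linearized mean curvature operator at $t=0$ is $\Delta-(n-1)$, which is invertible on $N$. By the implicit function theorem, for small $t$ there is an equivariant minimal immersion $\iota:\widetilde N\to\Hy^n$ close to the inclusion. (For $n=3$, compare \cite{Uhl}.) Fix a small $t\neq0$. The induced metric $h$ and the shape operator $S$ descend to $N$, and
\[
\operatorname{tr}S=0,\qquad |S|<1,\qquad S\not\equiv0 .
\]

\textbf{Step 2:} A metric with $\lambda_1+\lambda_2\geq0$.

Regard $\Hy^n$ as the hyperboloid in $\R^{n,1}\subset\R^{n+1,1}$, and let $e$ be a unit vector orthogonal to $\R^{n,1}$. Let $\nu$ be the unit normal of $\iota$, so that $d\nu=-d\iota\circ S$. On $\widetilde N\times\R$, set
\[
\xi=\iota+\cos\theta\,\nu+\sin\theta\,e,\qquad \xi^*=\tfrac12(\iota-\cos\theta\,\nu-\sin\theta\,e).
\]
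These vectors are null and orthogonal to $d\xi$, and $\langle\xi,\xi^*\rangle=-1$. With $S_\theta:=\cos\theta\,S$, the metric induced by $\xi$ is
\[
g=h\big((I-S_\theta)\,\cdot\,,(I-S_\theta)\,\cdot\,\big)+d\theta^2 .
\]
It descends to $M=N\times(\R/2\pi\mathbb Z)$. Writing $\xi=e^\omega(1,\Phi)$, we have $g=e^{2\omega}\Phi^*g_S$. So $g$ is locally conformally flat with developing map $\Phi$. This map is $2\pi$-periodic in $\theta$, hence not injective.

The second fundamental form of $\xi$ is $g\,\xi^*-A\,\xi$, where $A=-\langle d\xi,d\xi^*\rangle$. By the Gauss equation, $A=A_g$; compare \cite{EGM,LUY}. Thus $A_g$ has the eigenvalue $\frac12$ in the direction $\p_\theta$, and on $TN$ it equals
\[
-\tfrac12(I+S_\theta)(I-S_\theta)^{-1}=-\tfrac12I-S_\theta+O(|S_\theta|^2).
\]
Put $m=|S_\theta|$, and let $L(T):=T(\p_\theta,\p_\theta)+\frac1{n-1}\operatorname{tr}_g(T|_{TN})$ for a symmetric tensor $T$. Since $S_\theta$ is trace-free, it has an eigenvalue at most $-m/n$. Hence, for some positive constants $c$ and $C$,
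\begin{equation}\label{twobounds}
(\lambda_1+\lambda_2)(A_g)\geq cm,\qquad L(A_g)\geq-Cm^2 .
\end{equation}

\textbf{Step 3:} A conformal perturbation.

The closed set $\{m=0\}$ is not all of $M$. The operator $\phi\mapsto L(\nabla^2\phi)$ is elliptic and has no zeroth order term. Solve $L(\nabla^2\phi)=-1$, with zero boundary values, outside a small ball on whose closure $m>0$, and extend $\phi$ smoothly to $M$. Then $L(\nabla^2\phi)=-1$ near $\{m=0\}$.

For small $\sigma>0$, we have $A_{g_{\sigma\phi}}=A_g-\sigma\nabla^2\phi+O(\sigma^2)$. Fix a large constant $C'$. Where $m\geq C'\sigma$, the first inequality in \eqref{twobounds} shows that $(\lambda_1+\lambda_2)(A_{g_{\sigma\phi}})>0$. The points where $m\leq C'\sigma$ are close to $\{m=0\}$, and there
\[
L(A_{g_{\sigma\phi}})\geq\sigma-O(\sigma^2)>0 .
\]
Since $L(T)$ is an average of traces of $T$ over $2$-planes, we get $\lambda_1+\lambda_2>0$ at these points too. The metric $g_{\sigma\phi}$ has the required properties.
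\end{proof}

\end{document}
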